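# Structure and Approximation of Outer $k$-Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *outer $k$-planar* if its vertices can be placed on a circle so that every straight-line edge is crossed at most $k$ times. Such graphs have treewidth at most $1.5k+2$, but the converse fails already for treewidth $2$. The known recognition algorithm takes time $n^{O(k)}$, and the problem is XNLP-hard [Kobayashi, Okada and Wolff, SoCG 2025].

We give a randomized algorithm that draws every $n$-vertex outer $k$-planar graph on a circle with $O(k^2\log^{16}n)$ crossings per edge. Its running time is polynomial, with an exponent independent of $k$. To our knowledge, it is the first nontrivial approximation algorithm for this problem that needs no bound on the degrees.

The algorithm rests on a converse to the treewidth bound. We introduce the *spread number*, which measures how well the neighborhood of a single vertex can be pulled apart by many disjoint small edge cuts. Outer $k$-planar graphs have spread number $O(k\log n)$. Conversely, every graph of treewidth $w\ge1$ and spread number $s$ is outer $O(w^2s^2\log^{14}n)$-planar. The quadratic dependence on $s$ is optimal, even for treewidth $3$.

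## 1 Introduction

In this paper, we ask which graphs have a *convex drawing* with few crossings on every edge, and how to find such a drawing. In a convex drawing, the vertices lie on a circle and the edges are chords. The drawing is *outer $k$-planar* if no edge is crossed more than $k$ times. The least $k$ for which $G$ has such a drawing is its *outer local crossing number*, denoted $\operatorname{olcr}(G)$.

The main structural fact about these graphs is that their treewidth is small. Wood and Telle [14] proved a bound linear in $k$. Firman, Gutowski, Kryven, Okada and Wolff [6] improved it to $1.5k+2$, and Pyzik [11] showed that the constant $1.5$ is optimal. Wood and Telle also proved that $\operatorname{olcr}(G)$ is bounded by a polynomial in the treewidth and the maximum degree. Without the degree, no such converse holds: $K_{2,n}$ has treewidth $2$ and outer local crossing number $\Omega(n)$.

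Vertices of large degree also make recognition difficult. If $G$ is obtained from a graph $H$ by adding a universal vertex, then an outer $k$-planar drawing of $G$ gives an ordering of $H$ of bandwidth at most $k+1$. Kobayashi, Okada and Wolff [8] used a reduction from bandwidth to show that recognizing outer $k$-planar graphs is XNLP-hard. Their reduction also excludes a constant-factor approximation unless $\mathsf P=\mathsf{NP}$. On the positive side, they gave an algorithm with running time $2^{O(k\log k)}n^{O(k)}$, improving on the quasi-polynomial algorithm for fixed $k$ of Chaplick, Kryven, Liotta, Löffler and Wolff [2].

**Our contribution.** We show that, up to polynomial and polylogarithmic losses, large treewidth is the only obstruction to outer $k$-planarity that cannot be seen from a single vertex. The obstruction at a vertex $u$ is a set of neighbors of $u$ that cannot be split evenly by many disjoint small cuts of $G-u$. We measure it by the *spread number* $\operatorname{sp}(G)$, defined in Section 2. For every graph with at least one edge, we prove that

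$$
\Omega\!\left(\operatorname{tw}(G)+\frac{\operatorname{sp}(G)}{\log n}\right)\le \operatorname{olcr}(G)+1\le O\!\left(\operatorname{tw}(G)^2\operatorname{sp}(G)^2\log^{14}n\right);
$$

see Sections 3 and 5. In particular, a class of graphs has polylogarithmic outer local crossing number if and only if its treewidth and its spread number are polylogarithmic.

The proof is algorithmic. In randomized polynomial time, we find a convex drawing of any outer $k$-planar graph, $k\ge1$, with $O(k^2\log^{16}n)$ crossings per edge (Theorem 14). This also gives the approximation ratio $O(n^{2/3}\log^6 n)$, where the trivial ratio is $O(n)$.

Finally, we construct graphs of treewidth at most $3$ and spread number $O(q)$ whose outer local crossing number is $\Omega(q^2)$; see Section 6. Hence the exponent of $\operatorname{sp}(G)$ above is optimal.

**Related results.** For the total number of crossings in convex drawings, Bannister and Eppstein [1] gave a fixed-parameter algorithm. Shahrokhi, Sýkora, Székely and Vrťo [13] constructed convex drawings by recursive separation, with bounds that depend on the degrees. For unrestricted drawings, the local crossing number has no constant-factor approximation unless $\mathsf P=\mathsf{NP}$ [7]. Bandwidth has a polylogarithmic approximation due to Feige [5] and a fixed-parameter approximation due to Chudnovsky, Lokshtanov and Nevo [3].

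We borrow several ideas. The linear program and the ball growing in Lemma 8 follow Leighton and Rao [9]. Distel, Dujmović, Joret, Micek, Morin and Wood [4] reduce the local density of a graph by deleting vertices and then apply Feige's method. In Section 4, we instead choose edges to contract. Folding a linear layout, as in Lemma 11, is a standard device in the study of bandwidth.

## 2 Preliminaries

All graphs are finite and simple. Throughout, $G$ has $n\ge2$ vertices, and logarithms are binary. We write $N(u)$ for the neighborhood of a vertex $u$, and $\partial S$ for the set of edges with exactly one end in $S\subseteq V(G)$.

A convex drawing is determined by a cyclic order of the vertices. Two edges *cross* if their four ends are distinct and alternate in this order. We often cut the circle to obtain a linear order. A *gap* is the space between two consecutive vertices. An edge *passes over* a vertex or a gap that lies strictly between its ends.

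A *triangulation* of a drawing is a triangulation of the polygon spanned by its vertices. Its sides and diagonals are called *links*. They need not be edges of the graph.

**Theorem 1** (Firman et al. [6]). *Let $k\ge1$. Every outer $k$-planar drawing with at least three vertices has a triangulation in which each link is crossed by at most $k$ edges. Moreover, outer $k$-planar graphs have treewidth at most $1.5k+2$.*

The *bandwidth* of a vertex ordering is the largest difference between the positions of two adjacent vertices.

**Theorem 2** (Feige [5]). *Let $J$ be an $N$-vertex graph in which every ball of radius $r\ge1$ has at most $Dr$ vertices. A randomized polynomial-time algorithm finds, with high probability, an ordering of $J$ of bandwidth $O(D\log^4N)$.*

A bipartition of an $N$-vertex graph is *$b$-balanced* if both sides have at least $bN$ vertices. Its *size* is the number of edges between the sides.

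**Theorem 3** (Leighton and Rao [9]). *In polynomial time, one can find a $\frac15$-balanced bipartition whose size is $O(\log N)$ times the minimum size of a $\frac14$-balanced bipartition.*

An *$(a,s)$-separator* of $S\subseteq V(G)$ is a partition $S=Z\cup A\cup B$ with $|Z|\le a$, with $|A|,|B|\le\frac45|S|$, and with at most $s$ edges between $A$ and $B$. Every $S$ has a $(\operatorname{tw}(G)+1,0)$-separator [12].

A *leveling* of a graph $H$ is a function $f\colon V(H)\to\mathbb Z$ with $|f(x)-f(y)|\le1$ for every edge $xy$. We use the following terms.

- The sets $f^{-1}(i)$ are the *levels* of $f$.
- The edges between levels $i-1$ and $i$ form its *$i$-th cut*.
- The *load* of $f$ is the largest size of a cut.
- If $H=G-u$, the *width* of $f$ is the least integer that bounds both the load and the number of neighbors of $u$ in every level.
- A *ramp of length $L$* between $X_0$ and $X_1$ is a leveling with values in $\{0,\dots,L\}$ that equals $0$ on $X_0$ and $L$ on $X_1$.

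Thus a ramp is a sequence of $L$ nested, pairwise disjoint edge cuts separating $X_0$ from $X_1$. Truncating it gives a ramp of any smaller length without increasing the load.

The *spread number* $\operatorname{sp}(G)$ is the least positive integer $s$ with the following property. For every vertex $u$ and every $X\subseteq N(u)$, the graph $G-u$ has a ramp of length $\lfloor |X|/(4s)\rfloor$ and load at most $s$ between two subsets of $X$, each of size at least $|X|/4$. Ramps of length $0$ always exist, so only vertices of degree at least $4s$ matter.

**Observation 4.** *Let $s\ge1$. If $G-u$ has a leveling of width at most $s$ for every vertex $u$, then $\operatorname{sp}(G)\le s$.*

*Proof.* Let $f$ be such a leveling for $u$, let $X\subseteq N(u)$, and suppose that $L=\lfloor |X|/(4s)\rfloor\ge1$. Let $t$ be the least integer such that $f\le t$ on at least a quarter of $X$. The levels $t,\dots,t+L-1$ contain at most $Ls\le|X|/4$ vertices of $X$. Hence $f\ge t+L$ on at least half of $X$. The function $\max(0,\min(L,f-t))$ is the required ramp. ∎

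## 3 Separations in outer $k$-planar graphs

In this section, we show that an outer $k$-planar drawing provides both narrow levelings and small separators. Throughout the section, $k\ge1$.

**Lemma 5.** *Let $I$ be a set of at least two consecutive vertices in an outer $k$-planar drawing of $G$, ordered along their arc. Some gap inside $I$ is passed over by at most $(2k+1)\log n+1$ edges of $G[I]$.*

*Proof.* We may assume that $|I|\ge3$. Apply Theorem 1 to the drawing of $G[I]$. We define intervals $I=I_0\supset I_1\supset\cdots$, each having its two extreme vertices joined by a link. If $I_j=[p,q]$ has more than one gap, then the triangulation contains a triangle $prq$ with $p<r<q$. Let $I_{j+1}$ be whichever of $[p,r]$ and $[r,q]$ has fewer gaps, breaking ties arbitrarily. After at most $\log n$ steps, we reach an interval with a single gap.

Consider an edge $xy$ of $G[I]$ that passes over this gap, with $x<y$. Let $j$ be the largest index with $x,y\in I_j$. The last index accounts for at most one edge. For any other index, assume by symmetry that $I_j=[p,q]$ and $I_{j+1}=[p,r]$. Then $p\le x<r<y\le q$. Therefore $xy$ crosses $pr$, crosses $rq$, or equals $pq$. Each such index accounts for at most $2k+1$ edges. ∎

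**Theorem 6.** *If $G$ is outer $k$-planar, then $\operatorname{sp}(G)=O(k\log n)$.*

*Proof.* Fix a vertex $u$, cut the circle at $u$, and let $x_1<\dots<x_d$ be the neighbors of $u$. For each $i<d$ divisible by $k+1$, choose the gap given by Lemma 5 in $[x_i,x_{i+1}]$. Any edge of $G-u$ that passes over this gap and has an end outside $[x_i,x_{i+1}]$ crosses $ux_i$ or $ux_{i+1}$. Thus $O(k\log n)$ edges of $G-u$ pass over each chosen gap.

The chosen gaps divide $V(G)\setminus\{u\}$ into intervals, each with at most $k+1$ neighbors of $u$. An edge that skips a whole interval would cross $k+1$ edges incident to $u$, which is impossible. Hence numbering the intervals from left to right gives a leveling of width $O(k\log n)$. Observation 4 completes the proof. ∎

**Lemma 7.** *If $G$ is outer $k$-planar, then for every $S\subseteq V(G)$ a $(2,O(k\log n))$-separator can be found in polynomial time, without knowing the drawing.*

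*Proof.* Let $m=|S|$. If $m\le10$, put $\min(2,m)$ vertices in $Z$ and the rest in $A$. Otherwise, consider the triangulation of $G[S]$ given by Theorem 1. Walking in its dual tree towards the larger side, we reach a triangle none of whose sides cuts off more than $m/2$ vertices. One of these sides cuts off at least $(m-3)/3$ vertices. Deleting its two ends leaves a graph with a $\frac14$-balanced bipartition of size at most $k$.

The algorithm tries every pair $Z\subseteq S$, applies Theorem 3 to $G[S\setminus Z]$, and keeps the smallest bipartition. ∎

## 4 Constructing levelings of small width

In this section, we prove an approximate converse of Observation 4. Fix a vertex $u$ and an integer $s\ge\operatorname{sp}(G)$, and put

$$H=G-u,\qquad M=N(u),\qquad \sigma=512\,s\lceil\log n\rceil .$$

We first show how to find one ramp.

**Lemma 8.** *Let $L$ be a positive integer and let $X\subseteq M$ satisfy $|X|\ge\sigma L$. In polynomial time, one can find a ramp in $H$ of length $L$ and load at most $\sigma$ between two subsets of $X$, each of size at least $|X|/64$.*

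*Proof.* Let $\Lambda=128L\lceil\log n\rceil$, so that $|X|\ge4s\Lambda$. By linear programming, find a pseudometric $d$ on $V(H)$ with all distances at most $\Lambda$ such that

$$
d(x,y)\le1\ \ (xy\in E(H)),\qquad \sum_{xy\in E(H)}d(x,y)\le s\Lambda,\qquad \sum_{(x,y)\in X\times X}d(x,y)\ge\frac{\Lambda|X|^2}{8}.
$$

The program is feasible. Indeed, the definition of $\operatorname{sp}(G)$ gives a ramp $f^*$ of length $\Lambda$ and load at most $s$ between two subsets of size at least $|X|/4$. We may take $d(x,y)=|f^*(x)-f^*(y)|$.

We next find $X_0,X_1\subseteq X$, each of size at least $|X|/64$, with $d(X_0,X_1)\ge2L$. There are two cases.

Suppose that some $v\in X$ has at least $|X|/8$ vertices of $X$ within distance $\Lambda/32$. Let $X_0$ consist of these vertices. By the triangle inequality, $\sum_{x\in X}d(v,x)\ge\Lambda|X|/16$. Since distances are at most $\Lambda$, at least $|X|/64$ vertices of $X$ are at distance more than $3\Lambda/64$ from $v$. They form $X_1$, and $d(X_0,X_1)\ge\Lambda/64\ge2L$.

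Otherwise, start with $Y=X$ and repeat the following step until $Y$ is empty. Choose $v\in Y$, and let $Y_j$ be the set of vertices of $Y$ within distance $2Lj$ of $v$. Take the least $j\ge0$ with $|Y_{j+1}|\le2|Y_j|$. Declare $Y_j$ a cluster, and delete $Y_{j+1}$ from $Y$.

We always have $j\le\log n$. Hence every cluster lies within distance $\Lambda/32$ of a vertex of $X$, and so has fewer than $|X|/8$ vertices. The clusters cover at least half of $X$ and are at pairwise distance more than $2L$. Grouping them greedily gives $X_0$ and $X_1$, each of size at least $|X|/8$.

Now let $p(x)=\min(2L,d(x,X_0))$. For every $\theta\in[0,1)$, the function $\lfloor p+\theta\rfloor$ is a ramp of length $2L$ between $X_0$ and $X_1$. Averaged over $\theta$, the total size of its cuts is

$$\sum_{xy\in E(H)}|p(x)-p(y)|\le s\Lambda .$$

There are at most $n+1$ different such functions, so we can find one whose total is at most $s\Lambda$. At least $L$ of its $2L$ cuts have size at most $s\Lambda/L\le\sigma$. Keep $L$ of these cuts, and merge the levels across all the others. ∎

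The ramps for different sets $X$ need not be compatible. We combine them through a metric. For $F\subseteq E(H)$, let $d_F(x,y)$ be the least number of edges of $F$ on a path from $x$ to $y$ in $H$, or $\infty$ if there is no path. Equivalently, we contract all edges outside $F$. An edge *lies in* a ball of $d_F$ if both its ends do.

Enlarging $F$ spreads the vertices of $M$ apart, but it also increases the number of edges that may later appear in a cut. The next lemma controls both quantities at once.

**Lemma 9.** *In polynomial time, one can find $F\subseteq E(H)$ such that every ball of radius $r\ge1$ in $d_F$ contains $O(\sigma r)$ vertices of $M$ and $O(\sigma r\log n)$ edges of $F$.*

*Proof.* We start with $F=\emptyset$ and only add edges, so distances never decrease. There is one *phase* for each $R=2^{\lceil\log n\rceil},\dots,4,2,1$, in this order.

Phase $R$ repeats the following *operation* as long as some ball of radius $R$ contains more than $3\sigma R$ vertices of $M$. Let $v$ be the center of such a ball, and let $X$ be the set of these vertices. Apply Lemma 8 with $L=3R$, obtaining a ramp $f$ between $X_0,X_1\subseteq X$. Using the current set $F$, define

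$$g(x)=\max\bigl(0,\ \min(f(x),\ 4R-d_F(v,x))\bigr).$$

Add to $F$ all edges $xy$ with $g(x)\ne g(y)$.

The function $g$ is a leveling, and it agrees with $f$ on $X$. From this moment on, we have

$$d_F(x,y)\ge|g(x)-g(y)|\qquad\text{for all }x,y\in V(H).\tag{1}$$

At the start of phase $R$, every ball whose radius $\rho\ge2R$ is a power of two contains at most $3\sigma\rho$ vertices of $M$. This is trivial for $\rho\ge n$, and otherwise follows from the completion of phase $\rho$. By rounding up, every ball of radius $\rho\ge2R$ then contains at most $6\sigma\rho$ vertices of $M$.

**Claim 1.** *In one phase, each vertex belongs to $X_0$ in at most $128$ operations.*

Let $x\in X_0$. Before the operation, all of $X_1$ is within distance $2R$ of $x$. Afterwards, by (1), all of $X_1$ is at distance at least $3R$ from $x$. So the ball of radius $2R$ around $x$ loses more than $3\sigma R/64$ vertices of $M$. It had at most $6\sigma R$ of them at the start of the phase. This proves Claim 1.

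In particular, each phase ends after $O(n)$ operations. After the last phase, the required bound for $M$ holds.

Call an edge *new* for an operation if that operation adds it to $F$ for the first time.

**Claim 2.** *Just before an operation of phase $R$, the ends of its new edges are within distance $4R$ of $v$. At most $\sigma\min(3R,2r)$ of these edges lie in any one ball of radius $r$ of the final metric.*

Let $xy$ be new. Before the operation, $xy\notin F$, so $d_F(v,x)=d_F(v,y)=:\delta$. Since $g(x)\ne g(y)$, we have $\delta<4R$, and $g=\min(f,4R-\delta)$ at both $x$ and $y$. The values $f(x)$ and $f(y)$ are consecutive integers and remain distinct after taking this minimum. Therefore $g=f$ at both ends.

Thus a new edge in the $i$-th cut of $g$ belongs to the $i$-th cut of $f$. There are at most $\sigma$ such edges for each of the $3R$ values of $i$. By (1), the values of $g$ on a final ball of radius $r$ lie in an interval of length $2r$. Hence at most $2r$ of these cuts have an edge in that ball. This proves Claim 2.

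Fix a ball $B$ of the final metric, with center $y$ and radius $r\ge1$. Consider an operation of phase $R$ with a new edge in $B$. Measure distances at the start of phase $R$, when they are no larger than at any later time. By Claim 2, the set $X_0$ of this operation lies within distance $r+5R$ of $y$.

At most $6\sigma(r+5R)$ vertices of $M$ are that close to $y$, and each set $X_0$ has more than $3\sigma R/64$ vertices. By Claim 1, there are $O(1+r/R)$ such operations. By Claim 2, they add

$$O(1+r/R)\cdot\sigma\min(3R,2r)=O(\sigma r)$$

edges in $B$. Summing over the $O(\log n)$ phases finishes the proof. ∎

Now we can prove the main result of this section.

**Theorem 10.** *Given $G$, a vertex $u$ and an integer $s\ge\operatorname{sp}(G)$, a randomized polynomial-time algorithm finds, with high probability, a leveling of $G-u$ of width $O(s\log^6n)$.*

*Proof.* Take $F$ from Lemma 9, and call the components of $H-F$ *cells*. Construct a graph $J$ with one vertex for each cell, for each element of $M$, and for each edge of $F$. An element of $M$ is adjacent to its cell. An edge of $F$ is adjacent to the one or two cells containing its ends.

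The elements of $M\cup F$ in a ball of radius $r$ in $J$ all lie in one ball of radius $r+1$ in $d_F$. The number of cells in the former ball is at most one plus twice the number of its edges of $F$. Therefore Theorem 2 applies with $D=O(\sigma\log n)$. It gives an ordering of $J$ of bandwidth at most $\beta$, for a positive integer $\beta=O(s\log^6n)$.

Divide the ordering into consecutive blocks of $2\beta$ positions. Assign to each vertex of $H$ the index of the block containing its cell. The two ends of an edge are in the same cell or in cells at most $2\beta$ positions apart, so this is a leveling.

Every element of $M$ in level $i$ is within $\beta$ positions of block $i$. So is every edge of $F$ with an end in level $i$. Since all cuts consist of edges of $F$, the width is at most $4\beta$. ∎

## 5 Upper bound on the outer local crossing number

In this section, we assemble the levelings of all the graphs $G-u$ into one drawing. These levelings were chosen independently of each other. We use them recursively and fold them so that they fit together.

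Fix an integer $W\ge1$. A *step* partitions a set $S\subseteq V(G)$, with $|S|\ge2$, in one of two ways.

- A *vertex step* chooses $u\in S$ and a leveling of $G[S]-u$ of width at most $W$. The parts are $\{u\}$ and the nonempty levels.
- A *cut step* partitions $S$ into two nonempty parts with at most $W$ edges between them. We regard these parts as two consecutive levels.

A *$W$-decomposition* is a rooted tree whose nodes are vertex sets. The root is $V(G)$, the leaves are singletons, and the children of every other node are obtained from it by a step.

**Lemma 11.** *Given a $W$-decomposition of depth $h\ge1$, one can find in polynomial time a convex drawing of $G$ with $O(h^2W^2)$ crossings per edge.*

*Proof.* An edge *belongs to* the lowest node that contains both its ends. At most $3W$ edges belonging to a node $S$ have an end in a given level of $S$. Indeed, such edges lie in the two adjacent cuts or go to the chosen vertex $u$. By induction from the root, every non-leaf node $S$ satisfies

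$$|\partial S|\le t:=3hW .$$

We order the children of $S$ as follows. Let $T$ be the set of indices of the levels of $S$ that contain an end of an edge of $\partial S$. If there is no such level, let $T$ consist of an arbitrary index. The *rank* of level $i$ is $\min_{j\in T}|i-j|$. Let $Q_\rho$ be the union of the levels of rank $\rho$. Put $u$ first, if the step has a chosen vertex. Then put the levels in non-increasing order of rank, so that $Q_0$ comes last.

Doing this at every node gives a linear order of $V(G)$ in which every node is an interval. We place the vertices on the circle in this order. For each non-leaf node $S$, the following properties hold.

1. At most $6tW$ edges belonging to $S$ have an end in a given set $Q_\rho$, since at most $2t$ levels have rank $\rho$.
2. An edge belonging to $S$ and not incident to $u$ joins levels whose ranks differ by at most $1$.
3. The end in $S$ of any edge of $\partial S$ is $u$ or lies in $Q_0$.

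Fix an edge $e=xy$ belonging to a node $P$. Suppose that $e$ is crossed by an edge $e'$ belonging to a node $S$. Then $e'$ has an end strictly between $x$ and $y$, so $S$ meets $P$, and one of these two nodes contains the other.

If $S$ is a proper ancestor of $P$, then $e'\in\partial P$. This accounts for at most $t$ edges in total.

Otherwise, $S$ is $P$ or a descendant of $P$. The interval $S$ contains one vertex strictly between $x$ and $y$ and one outside $[x,y]$, so it contains $x$ or $y$. There are at most $2h$ such non-leaf nodes. For each of them, we show that at most $12tW$ edges belonging to it cross $e$. Let $u$ and the sets $Q_\rho$ refer to $S$.

- *Suppose that $S=P$ and $e$ is not incident to $u$.* By property 2, both ends of $e$ lie in an interval $Q_{\rho+1}\cup Q_\rho$. The edge $e'$ has an end in this interval, and property 1 applies.
- *Suppose that $S=P$ and $e=uy$ with $y\in Q_\rho$.* Then $e'$ is not incident to $u$ and passes over $y$. By property 2, it has an end in $Q_\rho$.
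- *Suppose that $S\ne P$.* Then $e\in\partial S$, say with $x\in S$, and $e'$ passes over $x$. Since $u$ is the first vertex of $S$, we have $x\ne u$. By property 3, $x\in Q_0$. Since $Q_0$ comes last in $S$, the right end of $e'$ also lies in $Q_0$.

Altogether, $e$ is crossed at most $t+24htW=O(h^2W^2)$ times. ∎

**Lemma 12.** *Let $a\ge1$ and $s\ge\operatorname{sp}(G)$, and suppose that every subset of $V(G)$ has an $(a,s)$-separator. Then*

$$\operatorname{olcr}(G)=O(a^2s^2\log^{14}n).$$

*If these separators can be found in polynomial time, then such a drawing can be found in randomized polynomial time.*

*Proof.* By Theorem 10, for some $W=O(s\log^6n)$ with $W\ge s$, every graph $G-u$ has a leveling of width at most $W$. Restricting these levelings allows a vertex step at any vertex of any set.

We construct a $W$-decomposition in rounds. To process a set $S$ with $|S|\ge2$, take an $(a,s)$-separator $S=Z\cup A\cup B$. For each $z\in Z$ in turn, apply a vertex step at $z$ to the current part containing $z$, unless this part is a singleton. Then split every part that meets both $A$ and $B$ by a cut step.

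The round adds at most $a+1$ to the depth. Each resulting part is a singleton or has at most $\frac45|S|$ vertices. The final depth is therefore $O(a\log n)$, and Lemma 11 gives the bound. ∎

Every vertex set has a $(\operatorname{tw}(G)+1,0)$-separator, so we obtain the converse to Theorems 1 and 6.

**Theorem 13.** *Every $n$-vertex graph of treewidth $w\ge1$ and spread number $s$ is outer $O(w^2s^2\log^{14}n)$-planar.*

For the algorithm, we use the separators of Lemma 7 instead, since they contain only two vertices.

**Theorem 14.** *There is a randomized polynomial-time algorithm that, given an $n$-vertex graph $G$, outputs a convex drawing of $G$. With high probability, every edge of this drawing is crossed $O(k^2\log^{16}n)$ times, where $k=\max(1,\operatorname{olcr}(G))$.*

*Proof.* By Theorem 6 and Lemma 7, the algorithm of Lemma 12 applies with $a=2$ and some $s=O(k\log n)$. This gives the stated bound.

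Since $k$ is unknown, we try every $s\in\{1,\dots,n^2\}$ and output the best drawing found. We abandon an attempt if a separator has more than $s$ edges or a linear program in Lemma 8 is infeasible. In Section 4, the assumption $s\ge\operatorname{sp}(G)$ is used only for this feasibility, so every attempt takes polynomial time. The value $s=n^2$ is never abandoned. ∎

**Corollary 15.** *The outer local crossing number has a randomized polynomial-time $O(n^{2/3}\log^6n)$-approximation.*

*Proof.* Outerplanar graphs can be recognized and drawn in polynomial time, so assume that $k=\operatorname{olcr}(G)\ge1$. Then $G$ has $O(\sqrt k\,n)$ edges [10], which bounds the number of crossings per edge in every convex drawing. The ratio achieved by Theorem 14 is thus

$$O\bigl(\min(k\log^{16}n,\ n/\sqrt k)\bigr)=O(n^{2/3}\log^{16/3}n).\qquad ∎$$

## 6 Optimality of the quadratic bound

In this section, we show that the exponent of $s$ in Theorem 13 cannot be lowered. We construct graphs with small edge cuts that no good drawing can realize as arcs of the circle.

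Fix a large integer $q$, and put $\ell=q^3$ and $\Lambda=q(\ell+1)$. A *spider* consists of $q$ paths of length $\ell$, called *legs*, that share one end, called the *center*, and are otherwise disjoint. We define *cables* and *gadgets* recursively. Each has two distinguished vertices, its *ends*.

- A *cable of rank $0$* is a path of length $\Lambda$.
- A *gadget of rank $j\ge1$* with ends $x,y$ has further vertices $z_1,\dots,z_{2q}$, called *junctions*. Any two consecutive junctions are joined by two internally disjoint cables of rank $j-1$. For each $i$, there is a spider with center $c_i$ and an edge $c_iz_i$. The non-center vertices of the first $q$ spiders are adjacent to $x$, and those of the last $q$ spiders are adjacent to $y$.
- A *cable of rank $j\ge1$* consists of $\Lambda$ gadgets of rank $j$ joined in series at their ends.

Let $G_q$ be a cable of rank $d=\lceil3\log q\rceil$ together with an edge between its two ends. Each rank multiplies the number of vertices by $q^{O(1)}$, so $\log|V(G_q)|=O(\log^2q)$.

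**Lemma 16.** *We have $\operatorname{tw}(G_q)\le3$ and $\operatorname{sp}(G_q)\le20q$.*

*Proof.* We show by induction that every cable has a tree decomposition of width at most $3$ with a bag containing both ends. This is clear for rank $0$.

In a gadget, replace the two cables between consecutive junctions by one edge, and delete $x$ and $y$. What remains is a tree. Adding $x$ and $y$ to all bags of its width-$1$ decomposition gives width $3$. The decompositions of the replaced cables can be attached at bags that contain their ends. For a cable, attach the decompositions of its gadgets to a width-$2$ decomposition of the cycle through their ends. This proves the bound on the treewidth.

For the spread number, note first that the two ends of a gadget are separated by the $q$ edges $c_1z_1,\dots,c_qz_q$. Consequently, if integers differing by at most $\Lambda$ are prescribed at the ends of a cable, they extend to a leveling of the cable with load at most $q$. This also holds for rank $0$.

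Fix a vertex $u$. It is an end of at most four gadgets, which have disjoint interiors, and it has at most $q+1$ neighbors outside these gadgets. Consider one of these gadgets, and assume by symmetry that $u=x$. For $1\le i\le q$, put $z_i$ and $c_i$ in level $i(\ell+1)$. Put the $r$-th vertex of each leg at $c_i$ in level $i(\ell+1)+r$. Put the other junctions, the other spiders and $y$ in level $0$. Extend the leveling to the cables between consecutive junctions as above. After treating all gadgets with end $u$, put every remaining vertex in level $0$.

Each of these gadgets contributes at most $q$ neighbors of $u$ to a level. It contributes at most $5q$ edges to a cut: $q$ from legs, $2q$ from the cables between $z_i$ and $z_{i+1}$ for a single $i<q$, and $2q$ from the cables between $z_q$ and $z_{q+1}$. The width is therefore at most $20q$, and Observation 4 applies. ∎

**Theorem 17.** *For every sufficiently large $q$, we have $\operatorname{olcr}(G_q)>q^2/4$.*

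*Proof.* Suppose that $G_q$ has an outer $K$-planar drawing with $K=\lfloor q^2/4\rfloor$, and let $n=|V(G_q)|$. Let $ab$ be the edge joining the ends of the top cable. Apply Lemma 5 to each of the two closed arcs between $a$ and $b$. The two resulting gaps bound an arc $I$ that contains $a$ but not $b$.

An edge of $\partial I$ either crosses $ab$, or has both ends in one of the two closed arcs and passes over the gap chosen there. Hence

$$|\partial I|\le K':=K+2\bigl((2K+1)\log n+1\bigr)=O(q^2\log^2q).$$

For large $q$, this gives $K'+2K<q^3=\ell$.

We prove by induction on $j$ that if $I$ separates the ends of a cable of rank $j$, then at least $2^j$ edges of this cable are in $\partial I$. For $j=d$, this yields $|\partial I|\ge q^3>K'$, a contradiction.

The case $j=0$ is clear. For $j\ge1$, the arc $I$ separates the ends $x,y$ of some gadget of the cable. If it also separates two consecutive junctions of this gadget, we apply induction to the two cables between them. So assume that all junctions lie in one arc $J$, which is either $I$ or its complement. By symmetry, assume that $x\notin J$.

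Cut the circle at $x$. The interval $J$ contains at most $K'$ neighbors of $x$. At most $K$ neighbors of $x$ lie strictly between $c_i$ and $z_i$, since their edges to $x$ cross $c_iz_i$. Thus the smallest interval $J'$ containing $J$ and $c_1,\dots,c_q$ has at most $K'+2K<\ell$ neighbors of $x$. Let $w$ and $w'$ be the nearest neighbors of $x$ to the left and to the right of $J'$, if they exist.

Each of the $q^2$ legs at $c_1,\dots,c_q$ starts in $J'$ and contains $\ell$ neighbors of $x$. It therefore reaches a neighbor of $x$ outside $J'$. So it contains $w$ or $w'$, or one of its edges crosses $xw$ or $xw'$. The legs are disjoint apart from their centers, which lie in $J'$. Hence $q^2\le2K+2\le q^2/2+2$, which is false. ∎

For these graphs, every fixed power of $\log n$ is $q^{o(1)}$. Thus no bound of the form $g(\operatorname{tw}(G))\cdot\operatorname{sp}(G)^{2-\varepsilon}\log^{O(1)}n$ holds for $\operatorname{olcr}(G)$, for any function $g$ and any $\varepsilon>0$.

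We remark that this limits the two obstructions used here, rather than all algorithms. It remains open whether the outer local crossing number has a polylogarithmic approximation. It also remains open whether, as for bandwidth [3], the bound in Theorem 14 can be replaced by a function of $k$ alone when the algorithm may run in fixed-parameter time.
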